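\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
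\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Monotonicity of Hilbert functions]{Monotonicity of Hilbert functions of syzygy modules and of rings of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a local complete intersection of dimension $d \geq 1$ which is strict or has codimension at most two, and let $M$ be a finitely generated $A$-module. We prove that for $j \gg 0$ the function $n \mapsto H(\Syz^A_j(M),n)/\binom{n+d-1}{d-1}$ is non-decreasing on the whole range $n \geq 0$. In particular all high syzygies of $M$ have non-decreasing Hilbert functions, whatever the complexity of $M$. We prove a related result for $\m$-primary ideals and modules of finite CI-dimension.
The same inequality is shown to hold for every \CM\ local ring of positive dimension and codimension two, while in codimension three the Hilbert function can decrease in every dimension. This settles Sally's monotonicity question for \CM\ rings in all dimensions and codimensions.
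\end{abstract}
\maketitle

\section{introduction}
Let $(A,\m)$ be a Noetherian local ring of dimension $d \geq 1$, let $I$ be an $\m$-primary ideal and let $M$ be a finitely generated $A$-module. We write $G_I(M) = \bigoplus_{n \geq 0} I^nM/I^{n+1}M$ for the associated graded module, $H_I(M,n) = \ell(I^nM/I^{n+1}M)$ for the \emph{Hilbert function} and $e_i^I(M)$ for the Hilbert coefficients. The letter $I$ is dropped when $I = \m$. Set $M_j = \Syz^A_j(M)$.

Over a complete intersection the Betti numbers of $M$ eventually behave very regularly, and one would like to know how much of this regularity is shared by the Hilbert functions of the modules $M_j$. Puthenpurakal \cite{PuG} took $M$ maximal \CM\ (MCM) and showed that $e_0^I(M_j)$, $e_1^I(M_j)$, $e_2^I(M_j)$, and $H_I(M_j,n)$ for each fixed $n$, are eventually quasi-polynomial in $j$. He also showed that $\depth G_I(M_j)$ is eventually periodic if $d \leq 2$ and $G_I(A)$ is \CM. This work was continued in \cite{PS}. In dimension at least two, such results control one value or one coefficient at a time, and the point from which $j$ counts as large may depend on $n$.

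In this paper we prove inequalities which hold for all $n$ at once, in every dimension. They concern the most basic question about a Hilbert function, namely whether it is non-decreasing. The answer is yes for MCM modules over hypersurfaces \cite{PuMCM}, and for MCM modules with bounded Betti numbers over strict complete intersections \cite{PuII}. We remove the restriction on the Betti numbers for high syzygies, and we obtain a stronger conclusion.

\begin{definition}
For $m \geq 1$ set $p_m(n) = \binom{n+m-1}{m-1}$ if $n \geq 0$, and $p_m(n) = 0$ if $n < 0$. A function $f \colon \Z_{\geq 0} \rt \Z_{\geq 0}$ is \emph{$m$-monotone} if $f/p_m$ is non-decreasing, that is, if
\[
(n+1)f(n+1) \geq (n+m)f(n) \quad \text{for all } n \geq 0.
\]
\end{definition}

So $1$-monotone means non-decreasing. The Hilbert function of an MCM module $M$ is $d$-monotone when $G(M)$ is \CM. Whenever it is $d$-monotone it satisfies $\mu(M)p_d(n) \leq H(M,n) \leq e_0(M)p_d(n)$, where $\mu(M)$ is the minimal number of generators, and it is strictly increasing if $d \geq 2$ and $M \neq 0$.

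\begin{definition}\label{nearly}
We call $A$ a \emph{nearly strict complete intersection} if its completion is $Q/(f_1,\ldots,f_c)$, where $(Q,\q)$ is regular, $f_1,\ldots,f_c \in \q^2$ is a regular sequence with $\ord f_1 \leq \cdots \leq \ord f_c$, and the initial forms $f_1^*,\ldots,f_{c-1}^*$ are a regular sequence in $G(Q)$.
\end{definition}

This includes the strict complete intersections (those for which $G(A)$ is a complete intersection) and all complete intersections of codimension at most two. The main theorem of the paper is the following.

\begin{theorem}\label{main}
Let $A$ be a nearly strict complete intersection of dimension $d \geq 1$ and let $M$ be a finitely generated $A$-module. Then there is $j_0$ such that the Hilbert function of $\Syz^A_j(M)$ is $d$-monotone for every $j \geq j_0$.
\end{theorem}

The theorem is not a statement about depth in disguise, since $G(M_j)$ can have depth zero for infinitely many $j$; see Example \ref{depthzero}. Next we allow other rings and other ideals. Modules of finite CI-dimension \cite{AGP} include the modules of finite GCI-dimension considered in \cite{PuG}.

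\begin{theorem}\label{main-I}
Let $A$ be \CM\ and let $I$ be $\m$-primary. Assume either that $\depth G_I(A) \geq 3$, or that $I = \m$ and $\depth G(A) \geq 2$. Let $M$ have finite CI-dimension and infinite projective dimension. Then there is $j_0$ such that $n \mapsto H_I(\Syz^A_j(M),n)$ is strictly increasing for every $j \geq j_0$.
\end{theorem}

Both proofs depend on a bound which is uniform over all MCM modules.

\begin{theorem}\label{main-uniform}
Let $A$ be \CM\ of dimension $d \geq 2$ and let $I$ be $\m$-primary. There is $n_0$, depending only on $A$ and $I$, such that $H_I(M,n+1) > H_I(M,n)$ for all $n \geq n_0$ and all non-zero MCM $A$-modules $M$.
\end{theorem}

\s \emph{Sally's question.} The \emph{codimension} of $A$ is $\mu(\m) - d$. Sally \cite{Sa} asked whether \CM\ rings of small embedding dimension have non-decreasing Hilbert functions. For $d = 1$, Elias \cite{El} proved this in codimension two and equal characteristic, and there are counterexamples in every codimension at least three \cite{GR}, \cite{Or}. For $d \geq 2$ the case of complete intersections of codimension two is in \cite{PuMCM}. We prove:

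\begin{theorem}\label{main-two}
Let $A$ be a \CM\ local ring of dimension $d \geq 1$ and codimension at most two. Then the Hilbert function of $A$ is $d$-monotone.
\end{theorem}

One step further, nothing of this survives.

\begin{theorem}\label{main-three}
Let $d \geq 2$ and let $\delta_1,\ldots,\delta_u$ be arbitrary integers. In each of the following classes there is a member whose Hilbert function $H$ satisfies $H(a+i) - H(a+i-1) = \delta_i$ for some $a$ and $i = 1,\ldots,u$:
\begin{enumerate}[\rm (1)]
\item normal \CM\ local domains of dimension $d$ and codimension three;
\item MCM modules over strict complete intersections of dimension $d$ and codimension two;
\item Gorenstein local rings of dimension $d-1$ and codimension four.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{classification}
Fix $d \geq 1$ and $c \geq 0$. All \CM\ local rings of dimension $d$ and codimension $c$ have non-decreasing Hilbert functions if and only if $c \leq 2$.
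\end{corollary}

Part (2) shows that Theorem \ref{main} fails for low syzygies. Part (1) shows that the hypothesis on $G_I(A)$ cannot be dropped from Theorem \ref{main-I}; see Example \ref{needdepth}. Gorenstein rings with decreasing Hilbert function were first found in \cite{OST}, in dimension one and large codimension. We do not treat Gorenstein rings of codimension three, nor the quasi-polynomiality of $e_i^I(M_j)$ for $i \geq 3$ asked about in \cite{PS}.

Our starting point is the proof of \cite[Theorem 3.3]{PuMCM}, where a presentation of $M$ is reduced modulo $\m^{n+1}$ for all $n$ and the kernel is seen to have depth two. We add two ideas. The module of relations is filtered by a parameter ideal, so that it need not be free. And the kernel modulo one variable is estimated by counting monomials, which gives its rate of growth.

The paper is arranged as follows. Section two contains preliminaries, and section three the basic formula. Theorem \ref{main-two} is proved in section four. Section five deals with large values of $n$ and contains Theorem \ref{main-uniform}. Theorems \ref{main} and \ref{main-I} are proved in section six. The examples are constructed in section seven.

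\section{Preliminaries}
Functions on $\Z_{\geq 0}$ are extended by zero to negative integers, and we put $\Delta f(n) = f(n) - f(n-1)$. For $m \geq 2$ and $n \geq 0$ we have
\begin{equation}\label{pm}
\Delta p_m(n) = p_{m-1}(n) = \frac{m-1}{n+m-1}\,p_m(n).
\end{equation}

\textbf{I:} \textit{Base change and reductions.}

\s A flat local map $(A,\m) \rt (A',\m')$ with $\m A' = \m'$ preserves Hilbert functions, Betti numbers and the depths of modules and of their associated graded modules. It also commutes with taking syzygies. We may therefore assume throughout sections three to six that \emph{the rings are complete with infinite residue field $k$}. In the situation of Definition \ref{nearly} we make the extension on $Q$.

\s \label{reduction} Let $(R,\n)$ be \CM\ of dimension $D \geq 1$ and let $I$ be $\n$-primary. Choose a superficial sequence $x_1,\ldots,x_D \in I$. It generates a reduction $J$ of $I$. We use the following standard facts; see \cite{BH} and \cite{Pu1}.
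\begin{enumerate}[\rm (1)]
\item There is $n_1$ with $(I^{n+1} \colon x_1) = I^n$ for all $n \geq n_1$.
\item If $\depth G_I(R) \geq m \geq 1$ then $x_1^*,\ldots,x_m^*$ is regular on $G_I(R)$, and we may take $n_1 = 0$.
\item If $N$ is MCM then $G_J(N) = (N/JN)[X_1,\ldots,X_D]$ and $e_0^I(N) = \ell(N/JN) \geq \mu(N)$.
\item If $G(R)$ is \CM\ then $H(R,n) = \sum_{i=0}^r h_i\, p_D(n-i)$ with $h_0,\ldots,h_r > 0$ and $\sum_i h_i = e_0(R)$. We call $(h_0,\ldots,h_r)$ the \emph{$h$-vector} of $R$.
\item If $N$ is MCM then $e_1(N) \geq e_0(N) - \mu(N)$.
\end{enumerate}

\textbf{II:} \textit{Monotone functions.}

\s \label{shift} A sum of $m$-monotone functions is $m$-monotone. If $f$ is $m$-monotone and $a \geq 0$ then so is $n \mapsto f(n-a)$, because $\frac{n-a+m}{n-a+1} \geq \frac{n+m}{n+1}$ for $n \geq a$.

The first step in the next proof is a classical counting argument; see \cite{BS} for the corresponding inequality for quotients. Note that $W$ need not be finitely generated.

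\begin{lemma}\label{sub}
Let $R$ be a local ring with residue field $k$. Let $W = \bigoplus_{n \geq 0} W_n$ be a graded $R[X_1,\ldots,X_m]$-module with all $W_n$ of finite length. Assume $X_1,\ldots,X_m$ is $W$-regular. Then $n \mapsto \ell(K_n)$ is $m$-monotone for every graded submodule $K$ of $W$.
\end{lemma}
\begin{proof}
First let $K$ be a homogeneous ideal of $W = k[X_1,\ldots,X_m]$. Passing to an initial ideal we may assume it is monomial. Give the pair $(X^\alpha,i)$, where $X^\alpha \in K_n$, the weight $\alpha_i + 1$. The total weight is $(n+m)\dim K_n$. The pairs with $X_iX^\alpha$ equal to a given monomial $X^\beta \in K_{n+1}$ have total weight at most $\sum_i \beta_i = n+1$. So $(n+m)\dim K_n \leq (n+1)\dim K_{n+1}$.

In general set $V = W/(X)W$. The associated graded module of $W$ for the $(X)$-adic filtration is $V[X] = \bigoplus_{a \geq 0} V_a[X](-a)$, see \cite[1.1.8]{BH}. This filtration is finite in each degree. So we may replace $K$ by its module of initial forms, which is a direct sum of graded submodules of the modules $V_a[X](-a)$. A composition series of $V_a$ filters the $a$-th summand by homogeneous ideals of $k[X]$ shifted by $a$. We conclude by the first case and \ref{shift}.
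\end{proof}

\textbf{III:} \textit{Betti numbers and Eisenbud operators.}

\s \label{betti} Let $M$ have finite CI-dimension and infinite projective dimension, and let $\beta_j$ be its Betti numbers. By a theorem of Avramov \cite[Theorem 4.1]{Av}, see also \cite[Section 5]{AGP}, the $\beta_j$ are eventually given by two polynomials with the same leading term, one for each parity of $j$. Hence
\[
\lim_{j \rt \infty} \frac{\beta_{j+1} - \beta_j}{\beta_j} = 0.
\]

The following way of removing one equation goes back to \cite{Eis}; compare \cite{EP} and \cite{PuII}.

\begin{lemma}\label{lift}
Let $A = Q/(f_1,\ldots,f_c)$ be as in Definition \ref{nearly}, with $c \geq 2$, and let $M$ be a finitely generated $A$-module. Then $A$ is a quotient of a non-regular local ring $(R,\n)$ of dimension $d+1$ such that $G(R)$ is \CM\ and, for all $j \gg 0$, there is an exact sequence
\[
R^{\beta_{j+1}} \xrightarrow{\ \phi_j\ } R^{\beta_j} \rt M_j \rt 0
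\]
in which the entries of $\phi_j$ lie in $\n$.
\end{lemma}
\begin{proof}
Lift the differentials of the minimal resolution of $M$ to matrices $\wt{\partial}_j$ over $Q$, and write $\wt{\partial}^{\,2} = \sum_i f_i t_i$. The $t_i$ make $\Ext^*_A(M,k)$ a finitely generated graded module over $k[t_1,\ldots,t_c]$, see \cite{Gu} and \cite{Eis}. For $a_1,\ldots,a_{c-1} \in Q$ put
\[
g_i = f_i - a_if_c \quad (i < c), \qquad t = t_c + \sum_{i<c} a_it_i .
\]
Then $\wt{\partial}^{\,2} = \sum_{i<c} g_it_i + f_ct$.

Choose the $a_i$ with general residues in $k$. Then $t$ avoids the associated primes of $\Ext^*_A(M,k)$ other than the irrelevant one, so it acts injectively in large degrees. Also $g_i^*$ is $f_i^* - \ov{a_i}f_c^*$ if $\ord f_i = \ord f_c$, and is $f_i^*$ otherwise. Being a regular sequence is an open condition on the $\ov{a_i}$, and it holds when they are all zero. So $g_1^*,\ldots,g_{c-1}^*$ is a regular sequence. Put $R = Q/(g_1,\ldots,g_{c-1})$. Then $G(R) = G(Q)/(g_1^*,\ldots,g_{c-1}^*)$ is \CM, the ring $R$ is not regular, and $A = R/(f_c)$.

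For $j \gg 0$ the map $t \colon R^{\beta_{j+2}} \rt R^{\beta_j}$ is onto, by Nakayama's Lemma. Over $R$ we have $\wt{\partial}_{j+1}\wt{\partial}_{j+2} = f_ct$. So the cokernel of $\phi_j = \wt{\partial}_{j+1} \otimes R$ is killed by $f_c$, and hence equals $M_j$.
\end{proof}

\section{$L(\Ec)$}
This section adapts to general filtrations the module $\bigoplus_n M/I^{n+1}M$ used in \cite{PuMCM} and \cite{PuG}.

\s \label{L} Let $R$ be a local ring, let $I$ be an ideal primary to its maximal ideal, and let $x_1,\ldots,x_m \in I$. Let $\Ec = (E_n)_{n \in \Z}$ be a descending filtration of an $R$-module $E$ such that $E_n = E$ for $n \leq 0$, each $E/E_n$ has finite length, and $x_iE_n \subseteq E_{n+1}$. Set
\[
G(\Ec) = \bigoplus_{n \geq 0} E_n/E_{n+1}, \qquad L(\Ec) = \bigoplus_{n \geq 0} E/E_{n+1}, \qquad H(\Ec,n) = \ell(E_n/E_{n+1}).
\]
Both modules are graded over $R[X_1,\ldots,X_m]$, with $X_i$ acting through $x_i$. The submodules $\bigoplus_n E_{n-a}/E_{n+1}$, for $a \geq 0$, increase to $L(\Ec)$, and their successive quotients are the modules $G(\Ec)(-a)$. Therefore, if $X_1,\ldots,X_m$ is regular on $G(\Ec)$, then it is regular on $L(\Ec)$.

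\begin{proposition}\label{key}
With notation as in \ref{L}, assume that $m \geq 2$ and that $X_1,\ldots,X_m$ is regular on $G(\Ec)$. Let $\phi \colon E \rt F = R^\mu$ be linear with $\phi(E_n) \subseteq I^nF$ for all $n$, and set $M = \coker \phi$. Suppose $(I^{n+1} \colon x_1) = I^n$ for $n \geq n_1$. Then there is an $(m-1)$-monotone function $\kappa$ such that
\[
H_I(M,n) = \mu H_I(R,n) - H(\Ec,n) + \kappa(n) \quad \text{for all } n \geq n_1 .
\]
\end{proposition}
\begin{proof}
The map $\phi$ induces an exact sequence of graded $R[X_1,\ldots,X_m]$-modules
\[
0 \rt Z \rt L(\Ec) \rt \bigoplus_{n \geq 0} F/I^{n+1}F \rt \bigoplus_{n \geq 0} M/I^{n+1}M \rt 0.
\]
Taking lengths in degrees $n$ and $n-1$ and subtracting, we get
\[
H_I(M,n) = \mu H_I(R,n) - H(\Ec,n) + \ell(Z_n) - \ell(Z_{n-1}).
\]
Let $K$ be the image of $Z$ in $W = L(\Ec)/X_1L(\Ec)$ and put $\kappa(n) = \ell(K_n)$. By \ref{L} the sequence $X_2,\ldots,X_m$ is $W$-regular. So $\kappa$ is $(m-1)$-monotone by Lemma \ref{sub}.

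Let $n \geq n_1$. If $v \in L(\Ec)_{n-1}$ and $X_1v \in Z$, then $x_1\phi(v) = 0$ in $F/I^{n+1}F$, and so $\phi(v) = 0$ in $F/I^nF$. Thus $v \in Z$. It follows that $K_n = Z_n/X_1Z_{n-1}$. As $X_1$ is injective on $Z$ we obtain $\kappa(n) = \ell(Z_n) - \ell(Z_{n-1})$.
\end{proof}

We apply this to two choices of $\Ec$.

\begin{corollary}\label{formula}
Let $(R,\n)$ be \CM\ of dimension $D \geq 2$, let $I$ be $\n$-primary and let $n_1$ be as in \ref{reduction}. Let $M = R^\mu/N$, where $N \subseteq I^sR^\mu$ for some $s \geq 0$.
\begin{enumerate}[\rm (1)]
\item If $N$ is MCM or zero, there is a $(D-1)$-monotone function $\kappa$ with
\[
H_I(M,n) = \mu H_I(R,n) - e_0^I(N)\,p_D(n-s) + \kappa(n) \quad \text{for } n \geq n_1.
\]
\item If $N$ is generated by $b$ elements and $\depth G_I(R) \geq m \geq 2$, there is an $(m-1)$-monotone function $\kappa$ with
\[
H_I(M,n) = \mu H_I(R,n) - b\,H_I(R,n-s) + \kappa(n) \quad \text{for } n \geq 0.
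\]
\end{enumerate}
\end{corollary}
\begin{proof}
Use the elements $x_i$ of \ref{reduction}. For (1) take $E = N$ and $E_n = J^{n-s}N$, so that $G(\Ec) = (N/JN)[X_1,\ldots,X_D](-s)$. For (2) take $E = R^b$ and $E_n = I^{n-s}E$, so that $G(\Ec) = G_I(R)^b(-s)$.
\end{proof}

\section{codimension two}
We deduce Theorem \ref{main-two} from a result on modules whose dimension is one less than that of the ring.

\begin{theorem}\label{divisor}
Let $(R,\n)$ be a local ring of dimension $d+1 \geq 2$ such that $G(R)$ is \CM, with $h$-vector $(h_0,\ldots,h_r)$. Let $M = R^\mu/N$ be \CM\ of dimension $d$, where $N \subseteq \n^sR^\mu$ and $s \geq r$. Then
\[
H(M,n) = \mu\sum_{a=0}^{s-1}\Big(\sum_{i \leq a} h_i\Big)p_d(n-a) + \kappa(n) \quad \text{for all } n \geq 0,
\]
with $\kappa$ a $d$-monotone function. In particular $H(M,-)$ is $d$-monotone.
\end{theorem}
\begin{proof}
The ring $R$ is \CM, and $N$ is MCM over $R$ by the depth lemma. As $\dim M < \dim R$ we have $e_0(N) = \mu\, e_0(R) = \mu\sum_i h_i$. So \ref{formula}(1), with $n_1 = 0$, gives
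\[
H(M,n) = \mu\sum_{i=0}^r h_i\big(p_{d+1}(n-i) - p_{d+1}(n-s)\big) + \kappa(n).
\]
Since $i \leq s$, the difference in the $i$-th term is $\sum_{a=i}^{s-1}p_d(n-a)$ by (\ref{pm}). The last assertion follows from \ref{shift}.
\end{proof}

\begin{corollary}\label{hyp}
Every MCM module over a hypersurface ring of dimension $d \geq 1$ has a $d$-monotone Hilbert function.
\end{corollary}
\begin{proof}
Apply Theorem \ref{divisor} with $R$ regular, so that $r = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-two}]
By Corollary \ref{hyp} we may assume the codimension is two. Write $A = Q/\af$ with $(Q,\q)$ regular of dimension $d+2$. Let $\nu$ be the largest integer with $\af \subseteq \q^\nu$, and choose $f \in \af$ of order $\nu$. The ring $R = Q/(f)$ has dimension $d+1$, and $G(R)$ is \CM\ with $h$-vector $(1,\ldots,1)$ and $r = \nu - 1$. Moreover $\af R \subseteq \q^\nu R$. Theorem \ref{divisor}, with $\mu = 1$ and $s = \nu$, yields
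\[
H(A,n) = \sum_{a=0}^{\nu-1}(a+1)\,p_d(n-a) + \kappa(n),
\]
which is $d$-monotone.
\end{proof}

\begin{remark}
If $R$ is \CM\ of minimal multiplicity then $G(R)$ is \CM\ and $r \leq 1$, see \cite{Sa2}. Theorem \ref{divisor} then applies to every \CM\ $R$-module of dimension $\dim R - 1 \geq 1$. For $\dim R = 2$ compare \cite{PuMon}.
\end{remark}

\section{large values of $n$}
Here we prove bounds which do not depend on the module. Let $A$ be \CM\ of dimension $d \geq 2$ and let $M \neq 0$ be MCM. Put $\mu = \mu(M)$ and $N = \Syz^A_1(M)$. Then $e_0^I(N) = \mu\, e_0^I(A) - e_0^I(M)$. So \ref{formula}(1), with $s = 0$, reads
\begin{equation}\label{base}
H_I(M,n) = e_0^I(M)p_d(n) - \mu\big(e_0^I(A)p_d(n) - H_I(A,n)\big) + \kappa(n) \quad \text{for } n \geq n_1.
\end{equation}
The function $\kappa$ is $(d-1)$-monotone, and $n_1$ depends only on $A$ and $I$.

\begin{proof}[Proof of Theorem \ref{main-uniform}]
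The function $\kappa$ is non-decreasing and $e_0^I(M) \geq \mu$. So for $n > n_1$ equation (\ref{base}) gives
\begin{equation}\label{lower}
\Delta H_I(M,n) \geq \mu\Big(\Delta H_I(A,n) - \big(e_0^I(A)-1\big)p_{d-1}(n)\Big).
\end{equation}
The expression in brackets does not involve $M$. It is positive for $n \gg 0$, because $\Delta H_I(A,n)/p_{d-1}(n)$ tends to $e_0^I(A)$.
\end{proof}

\begin{remark}\label{dimtwo}
Suppose $d = 2$ and $G(A)$ is \CM\ with $h$-vector $(h_0,\ldots,h_r)$. Then $n_1 = 0$, and $\Delta H(A,n) = e_0(A)$ for $n \geq r$. So (\ref{lower}) shows that $\Delta H(M,n) > 0$ for all $n > r$.
\end{remark}

For Theorem \ref{main} we need the sharper inequality.

\begin{proposition}\label{sharp}
Let $A$ be \CM\ of dimension $d \geq 2$ and let $\epsilon > 0$. There is $n_0$ such that every MCM module $M \neq 0$ with $e_1(M) \geq \epsilon\,\mu(M)$ satisfies
\[
(n+1)H(M,n+1) \geq (n+d)H(M,n) \quad \text{for all } n \geq n_0.
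\]
\end{proposition}
\begin{proof}
Define functions $w$ and $\eta$ by
\[
H(A,n) = e_0(A)p_d(n) - w(n)p_{d-1}(n), \qquad H(M,n) = e_0(M)p_d(n) - \eta(n)p_{d-1}(n).
\]
Then $w(n) \rt e_1(A)$ and $\eta(n) \rt e_1(M)$ as $n \rt \infty$. For large $n$ the function $w$ is rational. So there is a constant $C$, depending only on $A$, such that for all $n \geq 1$
\[
|w(n) - e_1(A)| \leq C/n \quad \text{and} \quad |w(n+1) - w(n)| \leq C/n^2 .
\]
By (\ref{base}) we have $\eta = \mu w - \kappa/p_{d-1}$ for $n \geq n_1$, and $\kappa/p_{d-1}$ is non-decreasing. Hence for $n \geq \max\{n_1,1\}$
\[
\eta(n) \geq e_1(M) - C\mu/n \quad \text{and} \quad \eta(n+1) \leq \eta(n) + C\mu/n^2 .
\]
It follows that
\[
(n+d-1)\eta(n+1) - (n+d)\eta(n) \leq \mu\left(\frac{C(n+d-1)}{n^2} + \frac{C}{n} - \epsilon\right).
\]
The right side is negative for $n \geq n_0$, where $n_0$ depends only on $A$ and $\epsilon$. So $\eta(n)/(n+d-1)$ decreases from $n_0$ on. By (\ref{pm}),
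\[
\frac{H(M,n)}{p_d(n)} = e_0(M) - (d-1)\frac{\eta(n)}{n+d-1},
\]
and the result follows.
\end{proof}

In dimension one we use a ring of dimension two instead.

\begin{proposition}\label{dimone}
Let $R$ be a local ring of dimension two such that $G(R)$ is \CM, with $h$-vector $(h_0,\ldots,h_r)$. Let $M$ be a \CM\ $R$-module of dimension one. Then $\Delta H(M,n) \geq 0$ for all $n \geq r$.
\end{proposition}
\begin{proof}
Write $M = R^\mu/N$. As in Theorem \ref{divisor}, the module $N$ is MCM with $e_0(N) = \mu\,e_0(R)$. By \ref{formula}(1) we get $\Delta H(M,n) \geq \mu\big(\Delta H(R,n) - e_0(R)\big)$, and the right side is zero for $n \geq r$.
\end{proof}

\section{syzygies}
After section five only finitely many values of $n$ remain, and their number does not depend on $j$. We handle them by using that the presentation matrix of $M_j$ is nearly square. Throughout, $\beta_j$ is the $j$-th Betti number of $M$ and $\gamma_j = \beta_{j+1} - \beta_j$. The module $M_j$ is MCM or zero for $j \geq d$, and $\mu(M_j) = \beta_j$.

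\begin{proof}[Proof of Theorem \ref{main}]
If $M$ has finite projective dimension then $M_j = 0$ for $j \gg 0$. If $c = 1$ we use Corollary \ref{hyp}. So assume that $c \geq 2$ and that $M$ has infinite projective dimension. Then $\gamma_j/\beta_j \rt 0$ by \ref{betti}. For a function $f$ write
\[
\Theta f(n) = (n+1)f(n+1) - (n+d)f(n).
\]
Put $H_j = H(M_j,-)$. We must show that for $j \gg 0$ we have $\Theta H_j(n) \geq 0$ for all $n \geq 0$.

Let $R$ be as in Lemma \ref{lift} and let $(h_0,\ldots,h_r)$ be its $h$-vector. We have $r \geq 1$ because $R$ is not regular. Apply \ref{formula}(2) to the presentation $\phi_j$, with $s = 1$ and $m = d+1$. For $j \gg 0$ we obtain
\[
H_j = \beta_jT - \gamma_jU + \kappa_j ,
\]
where $\kappa_j$ is $d$-monotone and
\[
T(n) = \Delta H(R,n) = \sum_{i=0}^r h_i\,p_d(n-i), \qquad U(n) = H(R,n-1).
\]
Therefore
\begin{equation}\label{small}
\frac{\Theta H_j(n)}{\beta_j} \geq \Theta T(n) - \frac{\gamma_j}{\beta_j}\,\Theta U(n).
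\end{equation}
The functions $T$ and $U$ do not depend on $j$. So, for each fixed $n$ with $\Theta T(n) > 0$, we have $\Theta H_j(n) > 0$ for all $j \gg 0$.

\emph{Case I: $d = 1$.} For $0 \leq n < r$ we have $\Theta T(n) = (n+1)h_{n+1} > 0$, so (\ref{small}) deals with these finitely many values. For $n \geq r$, Proposition \ref{dimone} gives $\Theta H_j(n) \geq 0$ for all $j \geq 1$.

\emph{Case II: $d \geq 2$.} By \ref{shift} every summand of $T$ contributes a non-negative amount to $\Theta T(n)$. The summand with $i = 1$ contributes
\[
h_1\big((n+1)p_d(n) - (n+d)p_d(n-1)\big) = h_1\,p_{d-1}(n) > 0.
\]
So (\ref{small}) deals with any finite set of values of $n$. By Proposition \ref{sharp} it now suffices to prove that $e_1(M_j) \geq \beta_j/2$ for $j \gg 0$.

Let $J$ be a minimal reduction of $\m$ and put $\ov{M_j} = M_j/JM_j$. The ring $A/J$ has embedding dimension at least $c$, and $\ov{M_j}$ has a minimal presentation over it with $\beta_j$ generators and $\beta_{j+1}$ relations. Hence $\ell(\m\ov{M_j}/\m^2\ov{M_j}) \geq c\beta_j - \beta_{j+1}$. By \ref{reduction}(3) and (5),
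\[
e_1(M_j) \geq e_0(M_j) - \beta_j = \ell(\m\ov{M_j}) \geq (c-1)\beta_j - \gamma_j .
\]
This is at least $\beta_j/2$ for $j \gg 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-I}]
Put $H_j = H_I(M_j,-)$. By Theorem \ref{main-uniform} it is enough to show, for each fixed $n \geq 1$, that $\Delta H_j(n) > 0$ for $j \gg 0$. Again $\gamma_j/\beta_j \rt 0$ by \ref{betti}. We apply \ref{formula}(2) over $A$ to the minimal presentation of $M_j$.

Suppose $\depth G_I(A) \geq 3$. Taking $s = 0$ and $m = 3$ we get
\[
H_j(n) = \kappa_j(n) - \gamma_jH_I(A,n),
\]
with $\kappa_j$ a $2$-monotone function. Thus $\Delta\kappa_j(n) \geq \kappa_j(n-1)/n \geq \kappa_j(0)$. Also $\kappa_j(0) = H_j(0) + \gamma_jH_I(A,0)$ and $H_j(0) \geq \beta_j$. So
\[
\Delta H_j(n) \geq \beta_j - |\gamma_j|\big(H_I(A,0) + |\Delta H_I(A,n)|\big),
\]
which is positive for $j \gg 0$.

Now suppose $I = \m$ and $\depth G(A) \geq 2$. Taking $s = 1$ and $m = 2$ we get
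\[
H_j(n) = \beta_j\,\Delta H(A,n) - \gamma_jH(A,n-1) + \kappa_j(n),
\]
with $\kappa_j$ non-decreasing. Hence
\[
\Delta H_j(n) \geq \beta_j\,\Delta^2H(A,n) - \gamma_j\,\Delta H(A,n-1).
\]
So we are done whenever $\Delta^2H(A,n) > 0$. Now $\Delta^2H(A,-)$ is the Hilbert function of $G(A)/(x_1^*,x_2^*)$. If $d \geq 3$ it never vanishes. If $d = 2$ it is the $h$-vector $(h_0,\ldots,h_r)$ of $A$, and the remaining values $n > r$ are covered by Remark \ref{dimtwo}.
\end{proof}

\section{examples}
In this section $k$ is algebraically closed of characteristic zero and $d \geq 2$. Put $P = k[x_1,\ldots,x_{d+2}]$ and $\n = (x_1,\ldots,x_{d+2})$. We start from a subvariety of codimension two with prescribed first cohomology, constructed as in \cite{Rao} and \cite{EG}, and then adjoin the missing section to its coordinate ring.

\s \label{bertini} We need the following form of Bertini's theorem, which follows from generic smoothness (cf.\ \cite{Kl}) and the Hilbert-Burch theorem. Let $\Vc$ be a globally generated vector bundle of rank $\rho \geq 2$ on a smooth variety $Y$. Then $\rho - 1$ general sections give an exact sequence
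\[
0 \rt \Oc_Y^{\rho-1} \rt \Vc \rt \Ic_X \otimes \det \Vc \rt 0,
\]
where $X$ is either empty or \CM\ of pure codimension two, with singular locus of codimension at least six in $Y$. In particular $X$ is normal.

\begin{proposition}\label{construction}
Let $\af$ be a homogeneous $\n$-primary ideal of $P$ and put $v(n) = \dim_k (P/\af)_n$. There are arbitrarily large integers $e$ for which there exists a graded normal \CM\ domain $B$ of dimension $d$ with the following properties. The ring $B$ is a finite $P$-algebra, generated over $P$ by one element of degree $e$, and for $n \leq e$
\[
H_{B_+}(B,n) = p_{d+2}(n) + v(n-1), \qquad H_{\n}(B,n) = p_{d+2}(n) + v(n).
\]
\end{proposition}
\begin{proof}
Let $\af$ be minimally generated by $g$ forms of degrees $a_1,\ldots,a_g$. Note that $g \geq d+2 \geq 4$. On $\mathbb{P}^{d+1}$ define a vector bundle $\Vc$ of rank $g-1$ by
\[
0 \rt \Vc \rt \bigoplus_{i=1}^g \Oc(-a_i) \rt \Oc \rt 0.
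\]
Write $H^i_*$ for the sum of the $i$-th cohomology groups of all twists. Then $H^0(\Vc(n)) = 0$ for $n \leq 0$, while $H^1_*(\Vc) = P/\af$ and $H^i_*(\Vc) = 0$ for $2 \leq i \leq d$.

For $t \gg 0$ the bundle $\Vc(t)$ is globally generated. So \ref{bertini} gives an exact sequence
\[
0 \rt \Oc(-t)^{g-2} \rt \Vc \rt \Ic_X(e) \rt 0, \qquad e = (g-2)t - \sum_i a_i .
\]
We take $t$ so large that $e \geq 2$ and $v(n) = 0$ for all $n \geq e$. As $d + 1 \geq 3$, this sequence shows that
\begin{gather*}
H^0(\Ic_X(n)) = 0 \quad \text{for } n \leq e, \qquad H^1_*(\Ic_X) = (P/\af)(-e), \\
H^i_*(\Ic_X) = 0 \quad \text{for } 2 \leq i \leq d-1 .
\end{gather*}
In particular $X$ is not empty, and $\dim X = d-1 \geq 1$.

Set $B = H^0_*(\Oc_X)$ and let $S$ be the image of $P$ in $B$. Then $S_n = P_n$ for $n \leq e$, and $B/S \cong (P/\af)(-e)$. As $B_0 = k$ the normal scheme $X$ is connected, so $B$ is a normal domain of dimension $d$. For $1 \leq i \leq d-2$ we have $H^i_*(\Oc_X) = H^{i+1}_*(\Ic_X) = 0$, so $B$ is \CM.

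Let $y \in B_e$ generate $B/S$. Since $v(e) = 0$ we have $y^2 \in S_{2e}$. Hence for $n \geq 1$
\[
B_+^n = S_{\geq n} + \n^{n-1}y \quad \text{and} \quad \n^nB = S_{\geq n} + \n^ny .
\]
The elements of $\n^{n-1}y$ lie in degrees at least $n$, so both of these ideals meet $S$ in $S_{\geq n}$. Therefore
\begin{align*}
\ell(B/B_+^n) &= \ell(S/S_{\geq n}) + \ell\big(P/(\af + \n^{n-1})\big), \\
\ell(B/\n^nB) &= \ell(S/S_{\geq n}) + \ell\big(P/(\af + \n^{n})\big).
\end{align*}
Taking differences gives the two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-three}]
Put $\pi = p_{d+2}$, let $\varepsilon \in \{0,1\}$ and let $a$ be large. Define $v(n) = \pi(n)$ for $n \leq a - \varepsilon$, and then
\[
v(a+i-\varepsilon) = v(a+i-1-\varepsilon) + \delta_i - \Delta\pi(a+i) \quad \text{for } i = 1,\ldots,u .
\]
Put $v(n) = 0$ for $n > a+u-\varepsilon$. As $a \rt \infty$, the number $\pi(a-\varepsilon)$ grows like $a^{d+1}$ and each $\Delta\pi(a+i)$ grows like $a^d$. So for $a \gg 0$ the function $v$ is non-negative, and it is non-increasing from $a - \varepsilon$ on. By Macaulay's theorem \cite[4.2.10]{BH} it is the Hilbert function of $P/\af$ for a homogeneous $\n$-primary ideal $\af$. By construction the function $\pi(n) + v(n-\varepsilon)$ has the differences $\delta_1,\ldots,\delta_u$ at $a+1,\ldots,a+u$. Take $B$ as in Proposition \ref{construction}, with $e > a+u$.

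(1) Take $\varepsilon = 1$ and localize $B$ at $B_+$. The embedding dimension is $\pi(1) + v(0) = d+3$.

(2) Take $\varepsilon = 0$. The kernel of $P \rt B$ has height two and contains no linear form. Choose a homogeneous regular sequence $f_1,f_2$ in it. Then $(P/(f_1,f_2))_\n$ is a strict complete intersection of dimension $d$ and codimension two, and $B_\n$ is an MCM module over it.

(3) Let $(C,\m)$ be the ring in (1). As $C$ is a domain, its canonical module is isomorphic to an ideal $\omega$, and we may assume $\omega \subseteq \m^{a+u+1}$. The ring $C/\omega$ is Gorenstein of dimension $d-1$ by \cite[3.3.18]{BH}. Its Hilbert function agrees with that of $C$ for $n \leq a+u$. In particular its embedding dimension is $d+3$, so its codimension is four.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
For $c \leq 2$ use Theorem \ref{main-two}. For $c \geq 3$ and $d = 1$ see \cite{GR} and \cite{Or}. For $c \geq 3$ and $d \geq 2$, let $C$ be as in Theorem \ref{main-three}(1) with $\delta_1 = \delta_2 = -1$. The ring $C[w_1,\ldots,w_{c-3}]/(w_1,\ldots,w_{c-3})^2$ is \CM\ of dimension $d$ and codimension $c$. Its Hilbert function is $H(C,n) + (c-3)H(C,n-1)$, which drops at $n = a+2$.
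\end{proof}

\begin{example}\label{needdepth}
Let $C$ be as in Theorem \ref{main-three}(1) with $\delta_1 < 0$. Put $A = C[w]/(w^2)$ and $M = A/(w)$. Then $A$ is \CM, and $M$ is an MCM module of finite CI-dimension, since it has projective dimension one over $C[[w]]$. Every syzygy of $M$ is isomorphic to $M \cong C$. So no syzygy of $M$ has a non-decreasing Hilbert function.
\end{example}

\begin{example}\label{depthzero}
Here $d \geq 1$ is arbitrary. Let $Q = k[[x_0,\ldots,x_d]]$ and let $M$ be the $Q$-module with generators $y_0,\ldots,y_d$ and relations
\[
x_0y_0 = 0, \qquad x_iy_0 + x_0^2y_i = 0 \quad (1 \leq i \leq d).
\]
The presentation matrix is square with non-zero determinant, and $x_0^3M = 0$. So $M$ is an MCM module without free summands over $A = Q/(x_0^4)$, and $M_{2j} \cong M$ for all $j$ by \cite{Eis}. We have $y_0 \notin \m M$ and $\m y_0 \subseteq \m^2M$. Hence $\depth G(M_{2j}) = 0$ for all $j$, although the Hilbert functions of these modules are $d$-monotone.
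\end{example}

\end{document}
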